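# Capacity versus Feedback Rate in the Multipath MIMO-OFDM Downlink

Claude

*Autonomous unpublished manuscript*

### Abstract

Channel state feedback for the MIMO-OFDM downlink is usually evaluated with a fixed quantizer and precoder. This work determines what the best feedback protocol and the best code can achieve. We consider $M$ antennas, $K\ge M$ users, and $P\ge M$ Rayleigh paths per user with known generic delays. With a total of $B$ feedback nats per fading block and sufficiently many subcarriers, the sum capacity is

$$\min\left\{M\log(1+\mathsf{SNR}),\ \frac{MK\log(1+\mathsf{SNR})+\frac{M-1}{MP-1}B}{M+K-1}\right\}$$

up to a constant independent of the SNR, of $B$ and of the coherence time. In particular, the delays alone provide more than half of the full multiplexing gain, and almost all of it when there are many users. The lower bound alternates between blind interference alignment across subcarriers and zero-forcing with scalar-quantized path gains. The upper bound holds for all codes and for digital, analog and interactive feedback. We also obtain the capacity region without feedback within a constant gap, and bounds on the multiplexing gain for a fixed number of subcarriers.

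## I. INTRODUCTION

We study an OFDM cell in which a base station (BS) with $M$ antennas serves $K$ single-antenna user terminals (UTs) and learns their fading through a rate-limited feedback link. For frequency-flat channels, the effect of feedback on zero-forcing beamforming (ZFBF) is well understood [2], [3]. Shirani-Mehr and Caire [1] treated the frequency-selective case. In their physical model, each UT is reached through $P$ paths whose delays vary slowly, are reciprocal, and are therefore known at the BS. They showed that $MP\log\mathsf{SNR}$ nats per UT, spent on the path gains, keep ZFBF within a bounded gap of its ideal rate. This leaves open the largest rate that a given amount of feedback can support. Rate-distortion limits, such as the recent ones in [4], concern the accuracy of the channel description and do not answer this question.

The strongest general converse results come from aligned image sets. Davoodi and Jafar [6] used this method to prove the conjecture of [5] that the multiplexing gain collapses to one under finite-precision channel knowledge. It was extended to parallel subchannels in [7]. The method requires the channel coefficients to have a joint density. In a multipath channel no such density exists once the subcarriers outnumber the paths.

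Correlation can indeed prevent the collapse. Blind interference alignment uses different coherence patterns at different UTs [8], [10], or reconfigurable receive antennas, with which it attains multiplexing gain $MK/(M+K-1)$ [9]. Propagation delays have been used for alignment in [11] and [12]. Those schemes rely on desired and interfering signals having different delay profiles at a receiver. With a co-located array, all signals reach a given UT through the same delays.

In this paper we find the sum capacity of the physical model of [1], within a constant gap and for every feedback rate, when $K,P\ge M$ and the number of subcarriers is large (Theorem 4). Two ingredients are new. First, generic delays let the BS reproduce the antenna-switching pattern of [9] with ordinary antennas, simply by grouping subcarriers. Second, a resampling lemma shows that each feedback nat removes at most $(M-1)/(MP-1)$ nats from the logarithmic volume spanned by the channel vectors that the BS cannot distinguish. This constant makes the upper and lower bounds meet.

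Several other ideas are borrowed. Grouping channel uses by their states follows ergodic alignment [13]. Our construction for a fixed number of subcarriers uses monomial precoders as in [14], [11]. Quantizing an impulse response up to a scalar appears in [15]. Replacing a receiver by several statistically equivalent ones is a known converse technique [16], [17].

## II. SYSTEM MODEL

Let $M,P\ge2$. A fading block consists of $T\ge1$ OFDM symbols with $N$ subcarriers of fixed spacing $f_0$. The cyclic prefix overhead is neglected and the front-end filters are flat in band. Path $p$ of UT $k$ has delay $\tau_{k,p}$ and power $\mu_{k,p}^2>0$, with $\sum_p\mu_{k,p}^2=1$. Put $\zeta_{k,p}=e^{-j2\pi f_0\tau_{k,p}}$. On subcarrier $n=0,\dots,N-1$, UT $k$ receives

$$y_k[n]=\big(\mathbf A_k\boldsymbol\phi_k[n]\big)^{\mathsf T}\mathbf x[n]+z_k[n],\qquad \boldsymbol\phi_k[n]=\big(\mu_{k,1}\zeta_{k,1}^n,\dots,\mu_{k,P}\zeta_{k,P}^n\big)^{\mathsf T}.\tag{1}$$

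The $M\times P$ matrix of path gains $\mathbf A_k$ has i.i.d. $\mathcal{CN}(0,1)$ entries. It is constant in a block and independent across UTs and blocks. The noise is i.i.d. $\mathcal{CN}(0,1)$. The average transmit power per channel use is at most $\rho$, and we write $\lambda=\log(1+\rho)$. Logarithms are natural.

The delays and path powers are fixed and known to all terminals. We assume that the delays are *generic*, meaning that the $KP$ numbers $\zeta_{k,p}$ are algebraically independent over $\mathbb Q$. This holds with probability one if the delays are drawn from any joint density. It implies that $1$ and the numbers $f_0\tau_{k,p}$ are rationally independent. By Weyl's theorem [18], the sequence $(\zeta_{k,p}^n)_{k,p}$ is then equidistributed on the $KP$-dimensional torus.

A code spans $J$ blocks, that is, $\nu=JNT$ channel uses. It carries independent uniform messages $W=(W_1,\dots,W_K)$ at rates $R_k$ nats per channel use. Let $A$ and $Z$ collect all gains and noise samples, with $W,A,Z$ independent. Let $F$ be everything that the BS receives on the feedback link. A total feedback rate of $B$ nats per block means

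$$I(F;W,A,Z)\le JB.\tag{2}$$

The transmitted sequence $X$ is a function of $(W,F)$. UT $k$ decodes from its output sequence $Y_k$ together with $(A,F)$. The sum capacity $\mathsf C_N(\rho,B)$ is the supremum of the sum rates achievable with vanishing error probability as $J\to\infty$.

Condition (2) includes any protocol that conveys at most $JB$ nats, and any use of a noisy feedback link of that total capacity. The feedback may depend on received signals, and the UTs may cooperate in producing it. This generality is used only in the converse. In our schemes each UT quantizes its own current gains.

Constants implied by $O(\cdot)$ depend only on $M,K,P$ and the path powers. The phrase "for large $N$" means for all $N\ge N_0$, where $N_0$ may also depend on $\rho$, $B$ and the delays, but not on $T$.

## III. TRANSMISSION WITHOUT FEEDBACK

Let $m=\min\{M,P\}$ and use $m$ antennas. Define $\boldsymbol\Omega=\operatorname{diag}(e^{j2\pi p/m})_{p=1}^P$, and let $\mathcal S$ be the set of labels $\sigma\in\{0,\dots,m-1\}^K$ with at most one zero coordinate.

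The BS arranges the subcarriers into groups with one subcarrier for each label. Within a group, the subcarrier $n$ with label $\sigma$ satisfies $\boldsymbol\phi_k[n]\approx\boldsymbol\Omega^{\sigma_k}\bar{\boldsymbol\phi}_k$ for every $k$, where $\bar{\boldsymbol\phi}_k$ depends only on the group. Whatever its gains are, UT $k$ then behaves as if its antenna had been switched to mode $\sigma_k$. Following [9], the BS sends

$$\mathbf x(\sigma)=\sum_{k=1}^K\mathbf u_k(\sigma_{-k}),\tag{3}$$

where $\sigma_{-k}$ omits coordinate $k$. The data vector $\mathbf u_k(\sigma_{-k})\in\mathbb C^m$ is set to zero if $\sigma_{-k}$ contains a zero. Together with time sharing, this scheme is optimal within a constant gap.

*Theorem 1:* Without feedback and for large $N$, every achievable rate vector satisfies

$$mR_k+\sum_{l\ne k}R_l\le m\lambda+O(1),\qquad k=1,\dots,K.\tag{4}$$

Conversely, if nonnegative rates satisfy (4) without the $O(1)$ term, then the rates $(R_k-O(1))^+$ are achievable.

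*Proof:* See Appendix I for achievability and Appendix IV for the converse. ∎

The sum capacity without feedback is therefore $\frac{mK}{m+K-1}\lambda+O(1)$. The gain comes entirely from coding across subcarriers, since on any one subcarrier the channel vectors of the UTs are i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I)$.

## IV. QUANTIZED PATH-GAIN FEEDBACK

Let $K,P\ge M$, and define

$$\kappa=\frac{M-1}{MP-1},\qquad \mathsf C^*(\rho,B)=\min\left\{M\lambda,\ \frac{MK\lambda+\kappa B}{M+K-1}\right\}.\tag{5}$$

In a fraction of the blocks, $M$ UTs are scheduled. Each divides $\mathbf A_k$ by its entry of largest modulus and reports the position of that entry. It also reports the other $MP-1$ ratios, with real and imaginary parts rounded to multiples of $1/\lceil\sqrt\rho\,\rceil$. The BS applies ZFBF on every subcarrier. In the remaining blocks there is no feedback, and the BS serves all $K$ UTs as in Section III.

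*Theorem 2:* For large $N$, this scheme achieves sum rate $\mathsf C^*(\rho,B)-O(1)$.

*Proof:* See Appendix II. ∎

Rotating the scheduled set gives all UTs the same rate and an average feedback load of at most $B/K$ each.

## V. THE LIMIT OF ARBITRARY FEEDBACK

### A. Resampling the Path Gains

The converse replaces a UT by $M$ copies that look alike to the BS. If their channel vectors span a large volume, the copies jointly recover the transmitted signal, so each of them must receive substantial interference. The next lemma relates this volume to the information held by the BS. For a homogeneous polynomial $D$ on $\mathbb C^P$, let $\|D\|=\max_{\|\boldsymbol\phi\|=1}|D(\boldsymbol\phi)|$.

*Lemma 1:* Let $P\ge M$, let $\mathbf A$ be $M\times P$ with i.i.d. $\mathcal{CN}(0,1)$ entries, and let $V$ satisfy $I(\mathbf A;V)=b<\infty$. There exist random matrices $\mathbf A^{(1)},\dots,\mathbf A^{(M)}$ such that:

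1. each $(\mathbf A^{(i)},V)$ has the law of $(\mathbf A,V)$;
2. $I(\mathbf A^{(1)},\dots,\mathbf A^{(M)};V)\le Mb$;
3. the polynomial $D(\boldsymbol\phi)=\det[\mathbf A^{(1)}\boldsymbol\phi,\dots,\mathbf A^{(M)}\boldsymbol\phi]$ satisfies $\mathbb E\log\|D\|^2\ge-\kappa b-O(1)$.

*Proof:* See Appendix III. ∎

The determinant may still vanish on particular subcarriers. The resulting loss is measured by

$$\eta_N=\max_k\ \sup_{\|D\|=1}\ \frac1N\sum_{n=0}^{N-1}\min\big\{-\log|D(\boldsymbol\phi_k[n])|^2,\ M\lambda\big\},\tag{6}$$

where $D$ ranges over homogeneous polynomials of degree $M$.

*Lemma 2:* For large $N$, $\eta_N=O(1)$. For every $N$, $\eta_N\le c_N+O(\lambda/N)$, where $c_N$ is finite and independent of $\rho$.

*Proof:* See Appendix V. ∎

### B. Capacity Within a Constant Gap

*Theorem 3:* Let $P\ge M$. For all $K,N,T,\rho,B$ and every achievable rate vector, there are $B_k\ge0$ with $\sum_kB_k\le B$ such that

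$$MR_k+\sum_{l\ne k}R_l\le M\lambda+\kappa B_k+\eta_N+O\Big(1+\frac B{NT}\Big),\qquad k=1,\dots,K,\tag{7}$$

$$\sum_kR_k\le M\lambda+O\Big(1+\frac B{NT}\Big).\tag{8}$$

*Proof:* See Appendix IV. ∎

The main result follows.

*Theorem 4:* Let $K,P\ge M\ge2$. There is a constant $c$, depending only on $M,K,P$ and the path powers, such that for every $\rho>0$, $B\ge0$ and $T\ge1$, and for large $N$,

$$|\mathsf C_N(\rho,B)-\mathsf C^*(\rho,B)|\le c.\tag{9}$$

*Proof:* Theorem 2 is the lower bound. For the upper bound, take $N\ge B$, sum (7) over $k$, and apply Lemma 2 and (8). ∎

Up to the constant gap, each feedback nat per block is thus worth $\frac{M-1}{(MP-1)(M+K-1)}$ nats per channel use, until the capacity saturates at $B=M(MP-1)\lambda$. Vector quantization, dirty-paper coding, output feedback and cooperative feedback can improve on Section IV only by a bounded amount.

## VI. A FIXED NUMBER OF SUBCARRIERS

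In Theorem 4 the required $N$ depends on the SNR. The same tradeoff emerges if $N$ is fixed first and the SNR grows. Approximate grouping is then replaced by exact alignment, using precoders that are monomials in the $\zeta_{k,p}^n$. Put

$$d^*(\beta)=\min\left\{M,\ \frac{MK+\kappa\beta}{M+K-1}\right\},\qquad\Gamma=K(P-1)-M+1.$$

*Theorem 5:* Let $K,P\ge M\ge2$. For all $N,T$ and $\beta\ge0$, every limit point $d$ of $\mathsf C_N(\rho,\beta\lambda)/\lambda$ as $\rho\to\infty$ satisfies

$$d^*(\beta)-O(N^{-1/\Gamma})\le d\le d^*(\beta)+O\big((1+\beta)/N\big).\tag{10}$$

For $M=K=P=2$ and $N=3s+1$, multiplexing gain $4s/(3s+1)$ is achievable without feedback.

*Proof:* See Appendix VI. ∎

## VII. NUMERICAL EXAMPLES AND CONCLUSIONS

With two antennas, two UTs and two paths, seven subcarriers give multiplexing gain $8/7$ without feedback. With $64$ subcarriers the gain is $21/16$, against the limit $4/3$.

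The table evaluates the multiplexing gain for $M=K=P=4$ and $B=\beta\lambda$. The first row is the gain $\beta/(MP)$ guaranteed by [1, eq. (31)]. The second time-shares between single-user transmission without feedback and ZFBF with $i$ antennas and $i$ UTs, which costs $\beta=i(iP-1)$.

| $\beta$ | 0 | 16 | 32 | 48 | 60 |
|---|---|---|---|---|---|
| Path quantization and ZFBF [1] | 0 | 1.00 | 2.00 | 3.00 | 3.75 |
| ZFBF with scheduling | 1 | 2.11 | 2.95 | 3.56 | 4 |
| Optimum $d^*(\beta)$ as $N\to\infty$ | 2.29 | 2.74 | 3.20 | 3.66 | 4 |

The observation in [1] that scalar quantization of the path gains suffices therefore holds in the sense of capacity, provided that feedback is concentrated in some blocks and the delays are used for alignment in the others.

These results are limits of the model, and the schemes may need very large bandwidth or SNR. The construction of Section VI uses a number of subcarriers exponential in $KP$, and both constructions assume accurately known delays. We have not determined the tradeoff with feedback for $P<M$ or $K<M$, or for delays on a common sampling grid.

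## APPENDIX I

We prove achievability in Theorem 1. Assume $\rho\ge1$, since otherwise $\lambda=O(1)$.

Suppose that $\mathbf u\sim\mathcal{CN}(\mathbf 0,\rho'\mathbf I_r)$ is independent of the gains, and that $\mathbf y=\mathbf G\mathbf u+\mathbf w$, where the square matrix $\mathbf G$ is a function of the gains. Since $h(\mathbf u|\mathbf y,A)\le h(\mathbf G^{-1}\mathbf w|A)$,

$$I(\mathbf u;\mathbf y|A)\ge r\log\rho'+\mathbb E\log|\det\mathbf G|^2-r\log\big(\mathbb E\|\mathbf w\|^2/r\big).\tag{11}$$

This holds even if $\mathbf w$ depends on $\mathbf u$. The rate is achievable by random coding across blocks.

*Grouping.* Choose a multiple $Q\ge\sqrt\rho$ of $m$. Divide the phase torus into $Q^{KP}$ equal cubes, indexed by $\mathbb Z_Q^{KP}$. By equidistribution, each cube contains $(1+o(1))N/Q^{KP}$ subcarriers. After discarding $o(N)$ subcarriers, split each cube into classes indexed by $\mathcal S$, all of the same size.

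Define $v(\sigma)_{k,p}=(Q/m)p\sigma_k$. For each cube index $g$, form groups by taking one subcarrier from class $\sigma$ of cube $g+v(\sigma)$, for every $\sigma$. This uses every retained subcarrier exactly once. If $\bar{\boldsymbol\phi}_k$ corresponds to a corner of cube $g$, then

$$\|\boldsymbol\phi_k[n]-\boldsymbol\Omega^{\sigma_k}\bar{\boldsymbol\phi}_k\|\le2\pi/Q.$$

Take the nonzero vectors in (3) i.i.d. $\mathcal{CN}(\mathbf 0,\frac{\rho}{mK}\mathbf I_m)$, and restrict $\mathbf A_k$ to the $m$ active antennas. UT $k$ receives $y_k(\sigma)=\mathbf g_k(\sigma_k)^{\mathsf T}\mathbf x(\sigma)$ plus a term with second moment $O(1)$, where $\mathbf g_k(i)=\mathbf A_k\boldsymbol\Omega^i\bar{\boldsymbol\phi}_k$.

*Decoding.* Fix $\sigma_{-k}$ with no zero coordinate. If $\sigma_k=0$, then $\mathbf x(\sigma)=\mathbf u_k(\sigma_{-k})$. If $\sigma_k\ne0$, let $\sigma^l$ be $\sigma$ with coordinate $l\ne k$ set to zero. Then $\mathbf x(\sigma^l)=\mathbf u_l(\sigma_{-l})$, and the mode of UT $k$ is unchanged. Hence $y_k(\sigma)-\sum_{l\ne k}y_k(\sigma^l)$ equals $\mathbf g_k(\sigma_k)^{\mathsf T}\mathbf u_k(\sigma_{-k})$ plus a term with second moment $O(1)$.

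The UT thus observes its data vector through the matrix $\mathbf G$ with rows $\mathbf g_k(0)^{\mathsf T},\dots,\mathbf g_k(m-1)^{\mathsf T}$. Collecting the paths by their residue modulo $m$ gives

$$\mathbf g_k(i)=\sum_{r=0}^{m-1}e^{j2\pi ir/m}\boldsymbol\gamma_r .$$

The $\boldsymbol\gamma_r$ are independent white Gaussian vectors. Each has variance at least $\min_p\mu_{k,p}^2$ per entry, because $P\ge m$. Hence $\mathbb E\log|\det\mathbf G|^2\ge-O(1)$, and by (11) each data vector carries $m\lambda-O(1)$ nats.

Each UT has $(m-1)^{K-1}$ data vectors per group, and $|\mathcal S|=(m-1)^{K-1}(m+K-1)$. For large $N$, its rate is therefore $\frac m{m+K-1}\lambda-O(1)$.

*Time sharing.* Order the target rates as $R_1\ge\dots\ge R_K\ge R_{K+1}=0$. Apply the scheme to UTs $1,\dots,i$ in a fraction $(R_i-R_{i+1})(m+i-1)/(m\lambda)$ of the blocks. These fractions sum to $(mR_1+\sum_{l>1}R_l)/(m\lambda)\le1$, and UT $k$ obtains $R_k-O(1)$.

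## APPENDIX II

We prove Theorem 2, again for $\rho\ge1$. A block with feedback costs at most $B_{\rm full}=M(MP-1)\lambda+c_0$ nats, with $0<c_0=O(1)$. If $a_k^*$ is the largest entry of $\mathbf A_k$ and $\widehat{\mathbf A}_k$ is the reported matrix, then

$$\|\mathbf A_k-a_k^*\widehat{\mathbf A}_k\|^2\le MP|a_k^*|^2/\rho.$$

Choose a unit vector $\mathbf v_k[n]$ with $(\widehat{\mathbf A}_l\boldsymbol\phi_l[n])^{\mathsf T}\mathbf v_k[n]=0$ for the other $M-1$ scheduled UTs, as a function of their reports only. Send a Gaussian stream of power $\rho/M$ along it. The useful coefficient at UT $k$ is $\mathcal{CN}(0,1)$, and the mean interference power is at most $MP\,\mathbb E|a_k^*|^2$. By (11), these blocks support sum rate $M\lambda-O(1)$.

Use feedback in a fraction $f=\min\{1,B/B_{\rm full}\}$ of the blocks. With Appendix I, the sum rate is

$$\frac{MK+fM(M-1)}{M+K-1}\lambda-O(1).$$

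Replacing $f$ by $f^*=\min\{1,B/(M(MP-1)\lambda)\}$ turns the first term into $\mathsf C^*$. Since $0\le f^*-f\le c_0/B_{\rm full}$, this changes the rate by $O(1)$.

## APPENDIX III

We prove Lemma 1. The logarithmic Hardy–Littlewood–Sobolev inequality in the plane [19], [20] states that if $\xi,\xi'$ are i.i.d. complex variables with finite differential entropy and $\mathbb E\log(1+|\xi|^2)<\infty$, then

$$\mathbb E\log|\xi-\xi'|^2\ge h(\xi)-\log(\pi e).\tag{12}$$

*A triangular coupling.* Let $\boldsymbol\xi\in\mathbb C^{M-1}$ and $U$ be functions of $\mathbf A$, with $h(\boldsymbol\xi|U)$ and $\mathbb E\log(1+\|\boldsymbol\xi\|^2)$ finite. Put $U_i=(U,\xi_{i+1},\dots,\xi_{M-1})$ and $\mathbf A^{(M)}=\mathbf A$. For $i<M$, draw $\mathbf A^{(i)}$ from the conditional law of $\mathbf A$ given $(V,U_i)$, independently given $(\mathbf A,V)$.

Property 1 holds by construction. Property 2 follows from the chain rule and

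$$I(\mathbf A^{(i)};V|\mathbf A,\mathbf A^{(1)},\dots,\mathbf A^{(i-1)})\le I(\mathbf A^{(i)};V,\mathbf A,\mathbf A^{(1)},\dots,\mathbf A^{(i-1)}|U_i)=I(\mathbf A;V|U_i)\le b.$$

All copies have the same value of $U$. The square matrix $\mathbf E$ with columns $\boldsymbol\xi^{(i)}-\boldsymbol\xi$, $i<M$, is triangular. Its $i$th diagonal entry is the difference of two variables that are i.i.d. given $(V,U_i)$.

The entropies $h(\xi_i|V,U_i)$ are bounded above by the logarithmic moment assumption. Their sum $h(\boldsymbol\xi|U)-I(\boldsymbol\xi;V|U)$ is finite, so each is finite. Applying (12) conditionally gives

$$\mathbb E\log|\det\mathbf E|^2\ge h(\boldsymbol\xi|U)-I(\boldsymbol\xi;V|U)-(M-1)\log(\pi e).\tag{13}$$

*Choice of coordinates.* Let $\mathbf a_1,\dots,\mathbf a_P$ be the columns of $\mathbf A$, and let $\mathbf A_0=[\mathbf a_1,\dots,\mathbf a_M]$. For $p\le M$ write $\mathbf a_p=r_p(\mathbf t_p;1)$, where $r_p$ is the last entry and $\mathbf t_p\in\mathbb C^{M-1}$. Let $\mathbf T$ be the matrix with columns $(\mathbf t_p;1)$. The chain rule and the independence of the columns give

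$$b\ge\sum_{p=1}^MI(\mathbf t_p;V)+I(r_1,\dots,r_{M-1};V|\mathbf T,r_M)+\sum_{p>M}I(\mathbf a_p;V|\mathbf A_0).\tag{14}$$

Let $\mathbf a_p^{-i}$ omit entry $i$. Han's inequality [21, Ch. 17] gives $\sum_ih(\mathbf a_p^{-i}|V,\mathbf A_0)\ge(M-1)h(\mathbf a_p|V,\mathbf A_0)$. For $p>M$, the entries of $\mathbf a_p$ are independent of each other and of $\mathbf A_0$. Therefore

$$I(\mathbf a_p;V|\mathbf A_0)\ge\frac1{M-1}\sum_{i=1}^MI(\mathbf a_p^{-i};V|\mathbf A_0).\tag{15}$$

After substituting (15) in (14), the weights of the terms add up to

$$M+1+\frac{(P-M)M}{M-1}=\frac1\kappa .$$

Hence one of the mutual informations is at most $\kappa b$. It has the form $I(\boldsymbol\xi;V|U)$, and we apply the coupling to that pair. In each case we use $\|D\|\ge|D(\boldsymbol\phi)|/\|\boldsymbol\phi\|^M$ for a suitable $\boldsymbol\phi$, and subtract the last column of the determinant from the others.

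*Case 1: $\boldsymbol\xi=\mathbf t_p$ and $U$ is constant.* At the coordinate vector $\mathbf e_p$, factoring out the $r_p^{(i)}$ gives

$$|D(\mathbf e_p)|=|\det\mathbf E|\prod_{i=1}^M|r_p^{(i)}|.$$

Each $r_p^{(i)}$ is $\mathcal{CN}(0,1)$. The density of $\mathbf t_p$ is proportional to $(1+\|\mathbf t\|^2)^{-M}$, so its entropy and logarithmic moment are finite.

*Case 2: $\boldsymbol\xi=(r_1,\dots,r_{M-1})$ and $U=(\mathbf T,r_M)$.* At $\boldsymbol\phi=\mathbf e_1+\dots+\mathbf e_M$ we have $\mathbf A^{(i)}\boldsymbol\phi=\mathbf T(\boldsymbol\xi^{(i)};r_M)$. Thus

$$|D(\boldsymbol\phi)|=|\det\mathbf E|\,|r_M\det\mathbf T|=|\det\mathbf E|\,\frac{|\det\mathbf A_0|}{|r_1\cdots r_{M-1}|}.$$

Given $\mathbf T$, the $r_p$ are independent with densities proportional to $|r|^{2(M-1)}e^{-|r|^2(1+\|\mathbf t_p\|^2)}$. Hence $h(\boldsymbol\xi|U)$ is finite.

*Case 3: $\boldsymbol\xi=\mathbf a_p^{-i}$ with $p>M$, and $U=\mathbf A_0$.* Here $\boldsymbol\xi$ is standard Gaussian given $U$. Let $\boldsymbol\phi$ have first $M$ entries $\mathbf A_0^{-1}(\mathbf e_i-\mathbf a_p)$, entry $p$ equal to one, and all others zero. Then $\mathbf A^{(l)}\boldsymbol\phi=\mathbf e_i+\mathbf a_p^{(l)}-\mathbf a_p$ for every $l$. Thus

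$$|D(\boldsymbol\phi)|=|\det\mathbf E|,\qquad\|\boldsymbol\phi\|\le1+\|\mathbf A_0^{-1}\|(1+\|\mathbf a_p\|).$$

The norm, inverse norm and absolute determinant of a standard Gaussian square matrix have integrable logarithms. In all three cases, therefore, $\mathbb E\log\|D\|^2\ge\mathbb E\log|\det\mathbf E|^2-O(1)$. Since $h(\boldsymbol\xi|U)$ does not involve $V$, Property 3 follows from (13).

## APPENDIX IV

We prove Theorem 3 and the converse of Theorem 1. Consider a sequence of codes with vanishing error probability. Write $\Delta$ for any term bounded by $O(\nu+JB)+o(J)$.

As in [6], we first discretize. Let $\bar X$ be $X$ with all real and imaginary parts rounded to the nearest integer. Let $\bar Y_k$ be the sequence obtained by rounding $(\mathbf A_k\boldsymbol\phi_k[n])^{\mathsf T}\bar{\mathbf x}[n]$. A subscript $t$ denotes block $t$.

*Step 1: removing the noise.* The sequence $\Xi_k=Y_k-\bar Y_k$ has second moment $O(1)$ per entry. It equals the noise $Z_k$ plus a function of $(W,A,F)$. By (2),

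$$I(W;\Xi_k|A,F)\le h(\Xi_k)-h(Z_k)+I(Z_k;F|W,A)\le\Delta .$$

Since $\bar Y_k$ is a function of $(W,A,F)$, Fano's inequality gives

$$H(W_k|\bar Y_k,A,F)\le I(W;\Xi_k|A,F)+H(W_k|Y_k,A,F)\le\Delta.\tag{16}$$

For $s\ge1$, let $q_s(\mathbf x)\propto e^{-\|\mathbf x\|^2/s}$ be a distribution on $r$-dimensional Gaussian integer vectors, where $r\le M$. It satisfies

$$-\log q_s(\mathbf x)\le r\log s+\|\mathbf x\|^2/s+O(1).\tag{17}$$

Entropy is at most cross-entropy. Taking $s=1+\rho$ gives $H(\bar X)\le\nu M\lambda+\Delta$. Taking $s=(1+\rho)(1+\|\mathbf A_k\|^2)$ gives $H(\bar Y_k|A)\le\nu\lambda+\Delta$, regardless of the dependence between $X$ and $A$.

By (2), $I(W;A,F)=I(W;F|A)\le JB$. Combining this with (16), and noting that $(\bar X,A)$ determines every $\bar Y_l$, we obtain

$$\nu R_k\le\nu\lambda-H(\bar Y_k|W_k,A,F)+\Delta,\tag{18}$$

$$\nu\sum_{l\ne k}R_l\le H(\bar X|W_k,F)+\Delta .\tag{19}$$

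In the same way $\nu\sum_lR_l\le H(\bar X)+\Delta$, which proves (8).

*Step 2: reduction to one block.* Put $V=(W,F)$ and $b_{k,t}=I(\mathbf A_{k,t};V)$. The gain matrices are independent, so

$$\sum_{k,t}b_{k,t}\le I(A;V)=I(A;F|W)\le JB.\tag{20}$$

Fix $k$ and let $S_t=(W_k,F,\bar X_1,\dots,\bar X_{t-1})$. Both $S_t$ and $\bar X_t$ are functions of $V$, and $\bar Y_{k,t}$ is a function of $(\bar X_t,\mathbf A_{k,t})$. Hence

$$\begin{aligned}H(\bar Y_k|W_k,A,F)&\ge\sum_tH(\bar Y_{k,t}|S_t,A)\\&\ge\sum_t\big[H(\bar Y_{k,t}|S_t,\mathbf A_{k,t})-I(\bar X_t;A|S_t)\big]\\&\ge\sum_tH(\bar Y_{k,t}|S_t,\mathbf A_{k,t})-JB.\end{aligned}\tag{21}$$

The last line uses $\sum_tI(\bar X_t;A|S_t)=I(\bar X;A|W_k,F)\le I(V;A)$.

*Step 3: the copies.* Apply Lemma 1 to $(\mathbf A_{k,t},V)$, and denote the $M$ matrices together by $\mathcal A$. Let $\mathcal Y$ be the $M$ versions of $\bar Y_{k,t}$ that they produce from the same $\bar X_t$. Properties 1 and 2 give

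$$\begin{aligned}MH(\bar Y_{k,t}|S_t,\mathbf A_{k,t})&\ge H(\mathcal Y|S_t,\mathcal A)\\&=H(\bar X_t|S_t,\mathcal A)-H(\bar X_t|\mathcal Y,S_t,\mathcal A)\\&\ge H(\bar X_t|S_t)-Mb_{k,t}-H(\bar X_t|\mathcal Y,\mathcal A).\end{aligned}\tag{22}$$

Consider one channel use on subcarrier $n$. The copies observe the rounding of $\mathbf G\bar{\mathbf x}$, where $\mathbf G$ has rows $(\mathbf A^{(i)}\boldsymbol\phi_k[n])^{\mathsf T}$ and determinant $D(\boldsymbol\phi_k[n])$. The unit cubes centered at the integer vectors consistent with this observation are mapped by $\mathbf G$ into a ball of radius $\sqrt{M/2}\,(1+\|\mathbf G\|)$. Comparing volumes, there are at most

$$O(1)\,(1+\|\mathbf G\|)^{2M}/|\det\mathbf G|^2$$

such vectors. We bound the entropy using the equal mixture of $q_{1+\rho}$ and the uniform distribution on these vectors, or $q_{1+\rho}$ alone if $\mathbf G$ is singular. Since $\mathbb E\log(1+\|\mathbf G\|)=O(1)$, (17) yields

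$$H(\bar{\mathbf x}|\mathcal Y,\mathcal A)\le\mathbb E\min\{-\log|D(\boldsymbol\phi_k[n])|^2,M\lambda\}+\frac{\mathbb E\|\bar{\mathbf x}\|^2}{1+\rho}+O(1).$$

By (6) applied to $D/\|D\|$, the average of the minimum over $n$ is at most $\log^+(1/\|D\|^2)+\eta_N$. Also $\|D\|\le\prod_i\|\mathbf A^{(i)}\|$, so $\mathbb E\log^+\|D\|^2=O(1)$. Property 3 then gives $\mathbb E\log^+(1/\|D\|^2)\le\kappa b_{k,t}+O(1)$. Summing over the block,

$$H(\bar X_t|\mathcal Y,\mathcal A)\le NT\big(\kappa b_{k,t}+\eta_N+O(1)\big)+\frac{\mathbb E\|\bar X_t\|^2}{1+\rho}.\tag{23}$$

*Step 4: conclusion.* Put $B_k=J^{-1}\sum_tb_{k,t}$. We have $\sum_tH(\bar X_t|S_t)=H(\bar X|W_k,F)$. Thus (20)–(23) and the power constraint give

$$MH(\bar Y_k|W_k,A,F)\ge H(\bar X|W_k,F)-\nu(\kappa B_k+\eta_N)-\Delta .$$

Combine this with (18) and (19), divide by $\nu$, and let $J\to\infty$ along a subsequence on which the $B_k$ converge. This proves (7). With $B=0$ and Lemma 2, it also proves (4) for $P\ge M$.

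*The case $P<M$ without feedback.* Step 1 remains valid with $F$ constant. Now $X$ is independent of $A$, so in (16) and (18) it suffices to condition on the gain sequence $A_k$ of the UT concerned.

Let $\bar Y_l'$ be computed like $\bar Y_l$, with $A_k$ in place of $A_l$. Equality of laws and (16) give $H(W_l|\bar Y_l',A_k)\le\Delta$.

Let $\mathcal Y$ consist of the $P$ versions of $\bar Y_k$ obtained with gains $\mathbf A_k\boldsymbol\Omega^i$, $i=1,\dots,P$, where now $m=P$. Each of these matrices has the law of $\mathbf A_k$ and determines it. The matrix with rows $(\boldsymbol\Omega^i\boldsymbol\phi_k[n])^{\mathsf T}$ has singular values $\sqrt P\mu_{k,p}$. Hence $\mathcal Y$ determines each $\mathbf A_k^{\mathsf T}\bar{\mathbf x}[n]$ within distance $O(1)$, and each entry of every $\bar Y_l'$ up to $O(1)$ possibilities. It follows that

$$\nu\sum_{l\ne k}R_l\le H(\mathcal Y|W_k,A_k)+\Delta\le P\,H(\bar Y_k|W_k,A_k)+\Delta .$$

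Together with (18), this proves (4).

## APPENDIX V

We prove Lemma 2. Fix $k$ and let $n_0=\binom{M+P-1}{M}$ be the number of monomials of degree $M$. For $\|D\|=1$, put $f(\boldsymbol\zeta)=D(\mu_{k,1}\zeta_1,\dots,\mu_{k,P}\zeta_P)$. Some coefficient of $f$ has modulus at least $\min_p\mu_{k,p}^M/n_0$.

Mahler's inequality [22] states that every coefficient of a polynomial of degree at most $M$ in each of $P$ variables has modulus at most $2^{MP}\exp\int\log|f|$. The integral is over the unit torus with its uniform probability measure. Hence $-\int\log|f|^2\le O(1)$.

For fixed $\lambda$, the function $\min\{-\log|f(\boldsymbol\zeta)|^2,M\lambda\}$ is jointly continuous in $(D,\boldsymbol\zeta)$ on a compact set. By equidistribution, its averages over the subcarriers converge to its integral, uniformly in $D$. This proves the first claim.

For the second, write $D(\boldsymbol\phi_k[n])=\sum_{i=1}^{n_0}f_iw_i^n$, where the $w_i$ are the degree-$M$ monomials in $\zeta_{k,1},\dots,\zeta_{k,P}$. For any $n_0$ distinct subcarriers, the determinant of the matrix $[w_i^n]$ is an integer polynomial in the $\zeta_{k,p}$.

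This polynomial is nonzero. Indeed, substituting $\zeta_{k,p}=2^{(M+1)^{p-1}}$ makes the $w_i$ distinct positive reals, and by Descartes' rule a nonzero real polynomial with at most $n_0$ terms has fewer than $n_0$ positive roots. By genericity, the determinant is nonzero at the actual delays.

Thus no $D$ with $\|D\|=1$ vanishes on $n_0$ subcarriers. By compactness, there is $\delta_N\in(0,1]$ such that every such $D$ has $|D(\boldsymbol\phi_k[n])|<\delta_N$ for fewer than $n_0$ indices $n<N$. Taking the smallest $\delta_N$ over $k$ gives $\eta_N\le-\log\delta_N^2+n_0M\lambda/N$.

## APPENDIX VI

We prove Theorem 5. The upper bound follows from Theorem 3 and the second part of Lemma 2. The ZFBF blocks of Appendix II work for every $N$. By the same time sharing, it suffices to prove the lower bound for $\beta=0$.

Put $\chi_{k,p}=\zeta_{k,p}/\zeta_{k,P}$, and let UT $k$ multiply $y_k[n]$ by $\zeta_{k,P}^{-n}$. For an integer array $\alpha=(\alpha_{k,p})_{k\le K,\,p<P}$, write $\chi^\alpha=\prod\chi_{k,p}^{\alpha_{k,p}}$. These numbers are distinct. By the Vandermonde determinant, any $N$ or fewer of the sequences $((\chi^\alpha)^n)_{n<N}$ are linearly independent.

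Fix $s\ge1$. Let $\mathcal V_k$ consist of the arrays with $\alpha_{k,p}=-2$ for $p<M$ and all other entries in $\{0,\dots,s-1\}$. Then $|\mathcal V_k|=s^\Gamma$. Transmit

$$\mathbf x[n]=\sum_{k=1}^K\sum_{\alpha\in\mathcal V_k}\mathbf u_{k,\alpha}(\chi^\alpha)^n,\qquad\mathbf u_{k,\alpha}\in\mathbb C^M.$$

At UT $k$, path $p<P$ increases $\alpha_{k,p}$ by one, and path $P$ leaves $\alpha$ unchanged. The signal for each other UT therefore occupies at most $(s+1)^\Gamma$ exponents, all with $\alpha_{k,1}\ge0$. The desired signal occupies at most

$$(M-1)s^\Gamma+s^{\Gamma-(P-M)}(s+1)^{P-M}\le M(s+1)^\Gamma$$

exponents, all with $\alpha_{k,1}<0$. If the total number of exponents is at most $N$, a fixed linear filter extracts the desired coefficients without interference. In particular, this holds when $(M+K-1)(s+1)^\Gamma\le N$.

We check that these coefficients determine the data. Treat the $\chi_{l,p}$ with $p<P$ as indeterminates, put $\mathbf u(\chi)=\sum_{\alpha\in\mathcal V_k}\mathbf u_{k,\alpha}\chi^\alpha$, and let $\mathbf a_p$ be the columns of $\mathbf A_k$. The contributions of paths $1,\dots,M-1$, and the joint contribution of paths $M,\dots,P$, have disjoint sets of exponents. The UT therefore obtains the Laurent polynomials

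$$\Big[\mathbf a_1,\dots,\mathbf a_{M-1},\ \sum_{p\ge M}\mu_{k,p}\chi_{k,p}\mathbf a_p\Big]^{\mathsf T}\mathbf u(\chi).$$

The determinant of this matrix has constant term $\mu_{k,P}\det[\mathbf a_1,\dots,\mathbf a_{M-1},\mathbf a_P]$, which is almost surely nonzero. Hence the map from the $Ms^\Gamma$ data symbols to the extracted coefficients is almost surely injective.

With Gaussian inputs, Fatou's lemma gives sum multiplexing gain at least $MKs^\Gamma/N$. Choosing $s+1=\lfloor(N/(M+K-1))^{1/\Gamma}\rfloor$ proves (10). The finitely many $N$ for which this gives $s<1$ are absorbed in the constant.

For $M=K=P=2$, the desired signal occupies $2s$ exponents and the interference occupies $s+1$. Thus $N=3s+1$ subcarriers carry $4s$ symbols.

## REFERENCES

[1] H. Shirani-Mehr and G. Caire, "Channel state feedback schemes for multiuser MIMO-OFDM downlink," arXiv preprint, Apr. 2008.

[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, 2006.

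[3] G. Caire, N. Jindal, M. Kobayashi, and N. Ravindran, "Multiuser MIMO achievable rates with downlink training and channel state feedback," *IEEE Trans. Inf. Theory*, 2010.

[4] S. Chen, J. Gao, Y. Shi, Y. Wu, G. Caire, H. V. Poor, and W. Zhang, "FDD CSI feedback under finite downlink training: A rate-distortion perspective," arXiv:2602.06479.

[5] A. Lapidoth, S. Shamai, and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," *Proc. Allerton Conf.*, 2005.

[6] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016; arXiv:1403.1541.

[7] H. Joudeh and B. Clerckx, "On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective," arXiv:1905.01283.

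[8] S. A. Jafar, "Exploiting channel correlations: Simple interference alignment schemes with no CSIT," arXiv:0910.0555.

[9] C. Wang, T. Gou, and S. A. Jafar, "Aiming perfectly in the dark: Blind interference alignment through staggered antenna switching," arXiv:1002.2720.

[10] Q. F. Zhou, Q. T. Zhang, and F. C. M. Lau, "Diophantine approach to blind interference alignment of homogeneous K-user 2×1 MISO broadcast channels," arXiv:1209.3137.

[11] L. Grokop, D. N. C. Tse, and R. D. Yates, "Interference alignment for line-of-sight channels," arXiv:0809.3035.

[12] N. Lee, "Interference-free OFDM: Rethinking OFDM for interference networks with inter-symbol interference," arXiv:1609.02517.

[13] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[14] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

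[15] J. Thukral and H. Bölcskei, "Interference alignment with limited feedback," *Proc. IEEE ISIT*, 2009.

[16] H. Weingarten, S. Shamai, and G. Kramer, "On the compound MIMO broadcast channel," *Proc. ITA Workshop*, 2007.

[17] R. Tandon, S. A. Jafar, and S. Shamai, "Minimum CSIT to achieve maximum degrees of freedom for the MISO BC," arXiv:1211.4254.

[18] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*. Wiley, 1974.

[19] E. Carlen and M. Loss, "Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$," *Geom. Funct. Anal.*, vol. 2, 1992.

[20] W. Beckner, "Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality," *Ann. of Math.*, vol. 138, 1993.

[21] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[22] K. Mahler, "On some inequalities for polynomials in several variables," *J. London Math. Soc.*, vol. 37, 1962.
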